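\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\mg}[2]{\mathcal{C}^{[#1]}(#2)}
\DeclareMathOperator{\Lk}{Lk}

\title{A short proof of the embedding theorem for multicurve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erlandsson and Fanoni proved that, under a condition on the complexities, simplicial embeddings between multicurve graphs come from embeddings of surfaces. We give a short proof, with slightly weaker hypotheses. By looking at complete subgraphs, we show directly that such an embedding is determined by a single embedding of the curve graph.
\end{abstract}

\maketitle

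\section{Introduction}

Maps between graphs built from curves on surfaces tend to come from maps between the surfaces. For automorphisms, this was shown by Ivanov \cite{ivanov}, Korkmaz \cite{korkmaz} and Luo \cite{luo} in the case of the curve graph, and by Margalit \cite{margalit} in the case of the pants graph. The corresponding results for {\it simplicial embeddings}, that is, injective maps sending edges to edges, are due to Shackleton \cite{shackleton} for curve graphs, when the complexity does not increase, and to Aramayona \cite{aramayona} for pants graphs.

In \cite{ef}, Erlandsson and Fanoni introduced the {\it $k$-multicurve graphs} $\mg{k}{S}$, which run from the curve graph to the pants graph as $k$ goes from $1$ to the complexity $\xi(S)$. The purpose of this paper is to give a simpler proof of their main theorem, in the following form.

\begin{theorintro}\label{main}
Let $S_1$ and $S_2$ be connected orientable surfaces of finite type, and let $\varphi:\mg{k_1}{S_1}\hookrightarrow\mg{k_2}{S_2}$ be a simplicial embedding. Suppose that
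$$\xi(S_1)\geq k_1+3\qquad\text{and}\qquad \xi(S_2)-\xi(S_1)\leq k_2-k_1.$$
Then $\xi(S_2)-\xi(S_1)=k_2-k_1\geq 0$, and there are a $(k_2-k_1)$-multicurve $\nu$ on $S_2$ and a homeomorphism $f$ from $S_1$ onto a component of $S_2\setminus\nu$ such that
$$\varphi(\mu)=f(\mu)\cup\nu\qquad\text{for every vertex $\mu$ of $\mg{k_1}{S_1}$.}$$
In particular, $f:S_1\to S_2$ is a $\pi_1$-injective embedding. If $k_1=k_2$, then $f$ is a homeomorphism onto $S_2$ and $\varphi$ is an isomorphism.
\end{theorintro}

The statement in \cite{ef} assumes $\xi(S_1)\geq k_1+4$ and $k_2\geq k_1$, so it is contained in this one.

The original proof is an induction on $k_1$. It cuts $S_1$ along nonseparating and outer curves, obtains an embedding of each cut surface, and glues these embeddings together. The gluing requires a separate theorem on the automorphisms of all multicurve graphs, the connectivity of certain auxiliary graphs (proved by cases on the genus), an argument ruling out twists, and a final extension to the multicurves not yet covered. Parlier and Weber \cite{pw} follow a similar scheme for multiarc graphs.

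Here none of these steps is needed, and there is no induction on $k_1$. We use the well-known fact that sets of equal size which pairwise differ in one element either have all but one of their elements in common, or are all obtained from one set by deleting an element. Accordingly, there are two kinds of complete subgraphs in a multicurve graph. We show that $\varphi$ respects the two kinds, and this lets us read off the image of each individual curve. The only rigidity result we quote is Shackleton's theorem, which is also the starting point of \cite{ef}.

Several ideas are borrowed. Passing from $k$-multicurves to $(k-1)$-multicurves is done for automorphisms in \cite{margalit} and \cite[Section 4]{ef}, and chains of triangles are used for pants graphs in \cite{margalit,aramayona}. The use of surjectivity in Lemma \ref{union} comes from the proof of \cite[Lemma 5.1]{ef}. The proofs of Proposition \ref{link} and Lemma \ref{injective} have counterparts for pants graphs in the proof of \cite[Theorem B]{aramayona}.

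In Section \ref{preliminaries} we fix notation and prove three elementary lemmas. Section \ref{base} describes $\varphi$ on the multicurves which contain $k_1-1$ given curves, and Section \ref{proof} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{preliminaries}

\subsection{Definitions and notation}
Surfaces are connected, orientable, of finite type and of negative Euler characteristic. A {\it curve} is the isotopy class of a simple closed curve which bounds neither a disk nor a once-punctured disk. A {\it $k$-multicurve} is a set of $k\geq0$ distinct, pairwise disjoint curves. If $S$ has genus $g$ and $n$ punctures, every multicurve extends to a {\it pants decomposition}, which has $\xi(S)=3g-3+n$ curves. We write $\sigma+\alpha$ and $\sigma-\alpha$ for the sets obtained by adding an element $\alpha$ to $\sigma$ and by removing it.

The {\it link} $\Lk(\sigma)$ of a multicurve $\sigma$ is the graph whose vertices are the curves $\alpha\notin\sigma$ disjoint from $\sigma$, with edges between disjoint curves. For $\xi(S)\geq2$, the {\it curve graph} $\cc(S)$ is $\Lk(\emptyset)$. The vertices of $\Lk(\sigma)$ are the curves of the components of $S\setminus\sigma$, and the complexities of these components add up to $\xi(S)-|\sigma|$. In particular, $\Lk(\sigma)$ is infinite if $|\sigma|<\xi(S)$.

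For $1\leq k\leq\xi(S)$, the vertices of $\mg{k}{S}$ are the $k$-multicurves. If $k<\xi(S)$, two of them are adjacent when their union is a $(k+1)$-multicurve. If $k=\xi(S)$, then $\mg{k}{S}$ is the pants graph. In both cases adjacent vertices share exactly $k-1$ curves. Given a $(k-1)$-multicurve $\sigma$, let $C_\sigma$ be the subgraph spanned by the vertices containing $\sigma$. If $k<\xi(S)$, the map $\alpha\mapsto\sigma+\alpha$ is an isomorphism $\Lk(\sigma)\to C_\sigma$. If $k=\xi(S)$, then $C_\sigma$ is a Farey graph, so it does not contain four pairwise adjacent vertices.

\subsection{Connectedness results}
Two $m$-multicurves differ by an {\it exchange} if they share exactly $m-1$ curves. The remaining two curves may intersect. The next lemma is standard, and the argument is that of \cite[Section 2.2]{ef}.

\begin{lemma}\label{exchange}
Any two $m$-multicurves containing a multicurve $\rho$ are joined by a sequence of exchanges, through $m$-multicurves containing $\rho$.
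\end{lemma}

\begin{proof}
We use induction on $m-|\rho|$, the statement being trivial if $m-|\rho|\leq1$. Otherwise $\Lk(\rho)$ is connected: it is either a join of nonempty graphs or the curve graph of a surface of complexity at least two \cite[Theorem 4.3]{fm}. Given $\mu$ and $\mu'$, take a path $\gamma_0,\dots,\gamma_r$ in $\Lk(\rho)$ from a curve of $\mu$ to a curve of $\mu'$. Extend $\rho+\gamma_{i-1}+\gamma_i$ to an $m$-multicurve $\mu_i$, and put $\mu_0=\mu$ and $\mu_{r+1}=\mu'$. Both $\mu_i$ and $\mu_{i+1}$ contain $\rho+\gamma_i$, so the induction hypothesis joins them.
\end{proof}

Call a multicurve $\sigma$ {\it good} if exactly one component of $S\setminus\sigma$ has positive complexity.

\begin{lemma}\label{good}
Every $(\xi(S)-1)$-multicurve contains good multicurves of all sizes from $0$ to $\xi(S)-1$.
\end{lemma}

\begin{proof}
A $(\xi(S)-1)$-multicurve is itself good. If $\sigma\neq\emptyset$ is good, some $\alpha\in\sigma$ borders the component of positive complexity, because $S$ is connected. Then $\sigma-\alpha$ is good.
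\end{proof}

\subsection{Complete subgraphs}
The following is the classical description of complete subgraphs of Johnson graphs; see for instance \cite[Lemma 1]{ns}.

\begin{lemma}\label{clique}
Let $\mathcal F$ be a family of sets of size $l$, any two of which share exactly $l-1$ elements, and let $A,B\in\mathcal F$ be distinct. Then either all members of $\mathcal F$ contain $A\cap B$, or all are contained in $A\cup B$.
\end{lemma}

\begin{proof}
If $X\in\mathcal F$ misses some $x\in A\cap B$, then it contains $A-x$ and $B-x$, so $X=(A\cup B)-x$. Hence a member $X'$ not contained in $A\cup B$ must be $(A\cap B)+y$, with $y\notin A\cup B$. Such sets $X$ and $X'$ share only $l-2$ elements, so they cannot both occur.
\end{proof}

\section{Embeddings of links}\label{base}

We use the following case of Shackleton's theorem.

\begin{theor}[{\cite[Theorem 1]{shackleton}}]\label{shack}
If $Y$ and $Z$ are connected surfaces with $\xi(Y)=\xi(Z)\geq4$, every simplicial embedding $\cc(Y)\hookrightarrow\cc(Z)$ is induced by a homeomorphism $Y\to Z$.
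\end{theor}

We want to apply it to the complement of a multicurve, which is not known in advance to be connected.

\begin{prop}\label{link}
Let $Y$ be a surface with $\xi(Y)\geq4$, and let $\eta$ be a multicurve on a surface $S$ with $\xi(S)-|\eta|\leq\xi(Y)$. If $\theta:\cc(Y)\hookrightarrow\Lk(\eta)$ is a simplicial embedding, then $\xi(S)-|\eta|=\xi(Y)$ and $\theta$ is an isomorphism, induced by a homeomorphism from $Y$ onto a component of $S\setminus\eta$.
\end{prop}

\begin{proof}
If $P$ is a pants decomposition of $Y$, the multicurve $\theta(P)\cup\eta$ has $\xi(Y)+|\eta|\geq\xi(S)$ curves. So equality holds and $\theta(P)\cup\eta$ is a pants decomposition. Fix a component $Z$ of $S\setminus\eta$ of positive complexity, and call a curve of $Y$ {\it red} if its image lies in $Z$. Then every pants decomposition of $Y$ has exactly $\xi(Z)$ red curves.

Suppose $\xi(Z)<\xi(Y)$. Then $P$ has both red and non-red curves. As $Y$ is connected, some pair of pants of $Y\setminus P$ borders a red curve $\alpha$ and a non-red curve $\beta$. These lie in a component $W$ of $Y\setminus(P-\alpha-\beta)$ of complexity two. Each edge of $\cc(W)$ completes $P-\alpha-\beta$ to a pants decomposition, so it has exactly one red endpoint, and $\cc(W)$ is bipartite. But $W$ is a five-punctured sphere or a twice-punctured torus, and these have isomorphic curve graphs \cite[Lemma 2.1]{luo}, which contain a pentagon: place the five punctures on a circle and surround each pair of consecutive ones. This is a contradiction.

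So $\xi(Z)=\xi(Y)=\xi(S)-|\eta|$. Hence $\Lk(\eta)=\cc(Z)$, and Theorem \ref{shack} applies.
\end{proof}

From now on, $\varphi$ is as in Theorem \ref{main}.

\begin{prop}\label{star}
For every $(k_1-1)$-multicurve $\sigma$ on $S_1$ there are a $(k_2-1)$-multicurve $\sigma^*$ on $S_2$ and a simplicial embedding $\varphi_\sigma:\Lk(\sigma)\hookrightarrow\Lk(\sigma^*)$ such that
$$\varphi(\sigma+\alpha)=\sigma^*+\varphi_\sigma(\alpha)\qquad\text{for all }\alpha\in\Lk(\sigma).$$
If $\sigma$ is good, $\varphi_\sigma$ is an isomorphism.
\end{prop}

\begin{proof}
Label each edge $\alpha\beta$ of $\Lk(\sigma)$ by the $(k_2-1)$-multicurve $\varphi(\sigma+\alpha)\cap\varphi(\sigma+\beta)$. Consider a triangle $\alpha,\beta,\gamma$ in $\Lk(\sigma)$. Since $|\sigma|+3<\xi(S_1)$, infinitely many vertices $\delta$ are adjacent to all three. As $\varphi$ is injective, we can choose $\delta$ so that $\varphi(\sigma+\delta)$ is not contained in the finite set $\varphi(\sigma+\alpha)\cup\varphi(\sigma+\beta)$. By Lemma \ref{clique}, the images of $\sigma+\alpha$, $\sigma+\beta$, $\sigma+\gamma$ and $\sigma+\delta$ have $k_2-1$ curves in common. So the three edges of the triangle have the same label.

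Every vertex and every edge of $\Lk(\sigma)$ lies in a triangle. By Lemma \ref{exchange}, with $\rho=\sigma$ and $m=k_1+2$, any two triangles are joined by a chain of triangles in which consecutive ones share an edge. Thus all edges have the same label $\sigma^*$, and $\varphi(C_\sigma)\subseteq C_{\sigma^*}$. Since $C_\sigma$ contains four pairwise adjacent vertices, $C_{\sigma^*}$ is not a Farey graph. So $k_2<\xi(S_2)$ and $C_{\sigma^*}\simeq\Lk(\sigma^*)$, which gives $\varphi_\sigma$.

If $\sigma$ is good, then $\Lk(\sigma)=\cc(Y)$ for a surface $Y$ with $\xi(Y)=\xi(S_1)-k_1+1$. By hypothesis this number is at least $4$ and at least $\xi(S_2)-|\sigma^*|$, so Proposition \ref{link} applies.
\end{proof}

Note that if $\mu$ and $\mu'$ are distinct $k_1$-multicurves containing $\sigma$, then
\begin{equation}\label{meet}
\sigma^*=\varphi(\mu)\cap\varphi(\mu').
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

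It is enough to find a $(k_2-k_1)$-multicurve $\nu$ on $S_2$ and a simplicial embedding $\psi:\cc(S_1)\hookrightarrow\Lk(\nu)$ such that
\begin{equation}\label{goal}
\varphi(\mu)=\psi(\mu)\cup\nu\qquad\text{for every $k_1$-multicurve $\mu$.}
\end{equation}
Indeed, Proposition \ref{link} then shows that $\xi(S_2)-\xi(S_1)=k_2-k_1$ and that $\psi$ is induced by a homeomorphism $f$ onto a component of $S_2\setminus\nu$. This component is $\pi_1$-injective because the curves of $\nu$ are essential, and it is all of $S_2$ if $k_1=k_2$.

If $k_1=1$, Proposition \ref{star} gives $\nu=\emptyset^*$ and $\psi=\varphi_\emptyset$. So assume $k_1\geq2$. For a $(k_1+1)$-multicurve $\tau$ on $S_1$, set
$$U_\tau=\bigcup_{\alpha\in\tau}\varphi(\tau-\alpha).$$
We first compute the size of $U_\tau$, then use these sets to define $\psi$ and $\nu$, and finally check that $\psi$ is injective.

\begin{lemma}\label{union}
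The set $U_\tau$ has exactly $k_2+1$ elements.
\end{lemma}

\begin{proof}
Suppose not. The vertices $\tau-\alpha$ are pairwise adjacent, so by Lemma \ref{clique} their images all contain one $(k_2-1)$-multicurve $\eta$. Let us say in this case that $\tau$ {\it collapses to} $\eta$. By \eqref{meet}, $\sigma^*=\eta$ for every $(k_1-1)$-multicurve $\sigma\subset\tau$. If $\tau'$ differs from $\tau$ by an exchange, every $k_1$-multicurve in $\tau'$ contains such a $\sigma$, so $\tau'$ collapses to $\eta$ as well. By Lemma \ref{exchange}, every $(k_1+1)$-multicurve collapses to $\eta$. Hence the whole image of $\varphi$ lies in $C_\eta$.

By Lemma \ref{good} there is a good $(k_1-1)$-multicurve $\sigma$. Then $\sigma^*=\eta$, and Proposition \ref{star} says that already $\varphi(C_\sigma)=C_\eta$. Since $\sigma\neq\emptyset$, there are vertices outside $C_\sigma$, and this contradicts the injectivity of $\varphi$.
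\end{proof}

\begin{lemma}\label{curves}
There are a $(k_2-k_1)$-multicurve $\nu$ and a map $\psi:\cc(S_1)\to\Lk(\nu)$, sending edges to edges, which satisfy \eqref{goal}. Moreover, $\sigma^*=\psi(\sigma)\cup\nu$ and $\varphi_\sigma=\psi|_{\Lk(\sigma)}$ for every $(k_1-1)$-multicurve $\sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{union}, we can define a map $\psi_\tau:\tau\to U_\tau$ by
$$\varphi(\tau-\alpha)=U_\tau-\psi_\tau(\alpha).$$
It is injective because $\varphi$ is. Put $\nu_\tau=U_\tau\setminus\psi_\tau(\tau)$. If $\mu\subset\tau$ is a $k_1$-multicurve and $\alpha\in\mu$, then this definition and \eqref{meet} give
\begin{equation}\label{local}
\varphi(\mu)=\psi_\tau(\mu)\sqcup\nu_\tau
\qquad\text{and}\qquad
(\mu-\alpha)^*=\varphi(\mu)\cap\varphi(\tau-\alpha)=\varphi(\mu)-\psi_\tau(\alpha).
\end{equation}
The second formula shows that $\psi_\tau|_\mu$ depends only on $\mu$, and then the first shows the same for $\nu_\tau$. So if $\tau$ and $\tau'$ differ by an exchange, we have $\nu_\tau=\nu_{\tau'}$, and $\psi_\tau=\psi_{\tau'}$ on $\tau\cap\tau'$. By Lemma \ref{exchange}, with $\rho=\emptyset$ and with $\rho=\{\alpha\}$, the set $\nu:=\nu_\tau$ does not depend on $\tau$, and the curve $\psi(\alpha):=\psi_\tau(\alpha)$ does not depend on $\tau\ni\alpha$.

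The formulas in the statement now follow from \eqref{local}, and $|\nu|=k_2-k_1$; in particular $k_2\geq k_1$. Since $k_1\geq2$, any two adjacent curves lie in a $k_1$-multicurve $\mu$. Their images are distinct curves of $\varphi(\mu)\setminus\nu$, so they span an edge of $\Lk(\nu)$.
\end{proof}

\begin{lemma}\label{injective}
The map $\psi$ is injective.
\end{lemma}

\begin{proof}
Let $P$ be a pants decomposition of $S_1$. As $\psi$ sends edges to edges, it is injective on $P$, and $\Psi(P):=\psi(P)\cup\nu$ is a multicurve with $\xi(S_1)+k_2-k_1\geq\xi(S_2)$ curves. So $\Psi(P)$ is a pants decomposition of $S_2$.

We claim that exchanges lift: if $\gamma\in P$ and $Q$ is a pants decomposition containing $\Psi(P)-\psi(\gamma)$, then $Q=\Psi(P')$ for some pants decomposition $P'\supset P-\gamma$. Indeed, by Lemma \ref{good} there is a good $(k_1-1)$-multicurve $\sigma\subset P-\gamma$. Then $\sigma^*=\psi(\sigma)\cup\nu\subset Q$, and $\psi$ restricts to the isomorphism $\varphi_\sigma:\Lk(\sigma)\to\Lk(\sigma^*)$. So we can take $P'=\sigma\cup\varphi_\sigma^{-1}(Q\setminus\sigma^*)$.

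Now suppose $\psi(\alpha)=\psi(\beta)$, and choose pants decompositions $P\ni\alpha$ and $R\ni\beta$. By Lemma \ref{exchange}, we can go from $\Psi(P)$ to $\Psi(R)$ by exchanges which keep $\nu+\psi(\alpha)$. By the claim, these lift one after the other to exchanges which start at $P$ and keep $\alpha$. We may therefore assume $\psi(P)=\psi(R)$. Take a $k_1$-multicurve $\mu\subset P$ containing $\alpha$, and let $\mu'\subset R$ be the $k_1$-multicurve with $\psi(\mu')=\psi(\mu)$. It contains $\beta$. By \eqref{goal} we have $\varphi(\mu)=\varphi(\mu')$, so $\mu=\mu'$. Thus $\alpha$ and $\beta$ both lie in $P$, on which $\psi$ is injective, and $\alpha=\beta$.
\end{proof}

Lemmas \ref{curves} and \ref{injective} provide the required $\nu$ and $\psi$, and Theorem \ref{main} is proved. \qed

\end{document}
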